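# A short proof of the duality theorem for Gauss–Thakur sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassil and Papanikolas proved a matrix identity that pairs the Gauss–Thakur sums of a Drinfeld module with their duals and returns the multiplication coefficients of the module and its adjoint. We prove the full identity in about a page, directly from the definitions. The proof cuts an eigenvector into two halves and applies Lagrange interpolation.

## 1. Known results and what is new

Thakur [T] introduced Gauss sums for the Carlitz module, and Gazda and Maurischat [GM] extended them to Anderson modules. Bassil and Papanikolas [BP] defined dual sums for Drinfeld $\mathbb F_q[\theta]$-modules. Their main result [BP, Theorem 1] is the Theorem of §2 below. Their proof, the only one I know of, has three parts.

1. They express the sums as values of vectors of power series $\omega$ and $\zeta$. For $\omega$ they cite [GM, Theorem 5.2], which extends [AP2, Theorem 2.9]. For $\zeta$ they use a power sum identity of Anglès and Pellarin [AP1, Proposition 10] and an induction.
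2. They compute every Taylor coefficient of every product $\zeta^{(N)}\omega$, generalizing [ABP, Lemma 5.4.1]. This uses identities between the matrices of the $t$-motive and $t$-comotive, followed by a comparison of recursions in both directions in $N$.
3. They sum these coefficients using the residue theorem and the continuous extensions of the Drinfeld module and its adjoint to $\mathbb F_q((1/\theta))$.

The closest earlier result is Ferraro's [F, Theorem 7.18]. Over a general coefficient ring, it writes a generating series of similar products as the difference of two one-sided series in $\tau$. It comes from a theory of universal eigenvectors built on Poonen's duality [Po]. To deduce the Theorem from it, one still needs part 1 and an identification of Ferraro's lattice sum with $\zeta$.

**What is new is the proof.** Part 1 becomes one application of orthogonality of characters, which treats both kinds of sums and all their twists together. Parts 2 and 3 are bypassed. If scalars are written to the right of the powers of $\tau$, then left multiplication by $\phi_\theta$ is a linear operator, and the twists of a Gauss–Thakur sum form an eigenvector. The Theorem then follows from Lagrange interpolation applied to this operator.

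The proof, in §3, uses no result of the papers above. It needs no induction, no residue theorem, and no extension of the module or its adjoint to the completion. The formula of part 2 comes out as a by-product.

The definition of the dual sums presupposes that a certain matrix $\Upsilon$ is invertible, which is a theorem of Pellarin [Pe, §4.2]. An appendix reproves this too, so that only textbook properties of the Drinfeld exponential [Go, Chapter 4] are assumed.

## 2. Definitions and statement

The definitions are those of [BP], written in vector form.

Let $A=\mathbb F_q[\theta]$ and $k_\infty=\mathbb F_q((1/\theta))$, and let $C$ be the completion of an algebraic closure of $k_\infty$. Let $\mathbb T\subset C[[t]]$ be the ring of series whose coefficients tend to $0$. For $c\in C$ and $n\in\mathbb Z$, put $c^{(n)}=c^{q^n}$. This twist acts on matrices entrywise and on $\mathbb T$ coefficientwise. In an expression $f^{(n)}(\varepsilon)$, we twist first and then evaluate.

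Fix a Drinfeld module of rank $r\ge1$ over $C$,
$$\phi_\theta=b_0+b_1\tau+\dots+b_r\tau^r,\qquad b_0=\theta,\quad b_r\ne0,\quad \tau c=c^q\tau .$$
Let $\exp$ be its exponential, and let $\pi_1,\dots,\pi_r$ be an $A$-basis of $\Lambda=\ker\exp$. Fix a monic irreducible $\wp\in A$ of degree $d$. The letters $\varepsilon$ and $\eta$ range over its $d$ distinct roots in $\mathbb F_{q^d}$.

### Multiplication coefficients

The involution $\left(\sum c_n\tau^n\right)^*=\sum\tau^{-n}c_n$ reverses products and exchanges the skew fields $C((\tau))$ and $C((\tau^{-1}))$. For $a\in A$, put $\phi_a^*=(\phi_a)^*$.

Let $\beta=\rho/f$ with $\rho,f\in A$ and $\deg\rho<\deg f$. Its multiplication coefficients are defined by the following expansions in $C((\tau))$:
$$\phi_f^{-1}\phi_\rho=\sum_{n\ge0}{\beta\brace n}_{\phi}\tau^n,\qquad \phi_\rho^*(\phi_f^*)^{-1}=\sum_{n\ge1}\tau^n{\beta\brace n}_{\phi^*}.$$
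Applying $*$ to the second equation shows that these are two expansions of the same quotient:
$$\phi_f^{-1}\phi_\rho=\begin{cases}\displaystyle\sum_{n\ge0}{\beta\brace n}_{\phi}\tau^n&\text{in }C((\tau)),\\[12pt] \displaystyle\sum_{n\ge1}{\beta\brace n}_{\phi^*}\tau^{-n}&\text{in }C((\tau^{-1})).\end{cases}\tag{1}$$

### The vectors $\omega$ and $\zeta$

Define column vectors
$$e(x)=\big(\exp(\pi_1x),\dots,\exp(\pi_rx)\big)^{\mathsf T}\quad(x\in k_\infty),\qquad \omega=\sum_{m\ge0}e(\theta^{-m-1})\,t^m\in\mathbb T^r .$$
Since $\phi_\theta(e(x))=e(\theta x)$ and $e(1)=0$, we have
$$\sum_{l=0}^r b_l\,\omega^{(l)}=t\,\omega .\tag{2}$$

Let $\Upsilon\in\mathrm{GL}_r(\mathbb T)$ be the matrix with columns $\omega,\omega^{(1)},\dots,\omega^{(r-1)}$. Let $V=\big(b_{i+j-1}^{(1-j)}\big)_{1\le i,j\le r}$, where $b_l=0$ for $l>r$. By definition, $\zeta$ is the first row of
$$\Psi=-V^{-1}\big(\Upsilon^{(1)}\big)^{-1}.$$
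The last row of $V$ is $(b_r,0,\dots,0)$. So the last row of the equation $V\Psi\Upsilon^{(1)}=-I$ reads
$$\zeta\,\omega^{(l)}=0\quad(0<l<r),\qquad \zeta\,\omega^{(r)}=-1/b_r .\tag{3}$$

### The sums

For $x\in k_\infty$, write $x\equiv\sum_{m\ge0}x_m\theta^{-m-1}\pmod A$ with $x_m\in\mathbb F_q$. Let $[t^m]$ denote the coefficient of $t^m$. Then
$$e(x)=\sum_{m\ge0}x_m\,[t^m]\omega,\qquad e^*(x):=\sum_{m\ge0}x_m\,[t^m]\zeta .\tag{4}$$
The first equation holds because $e$ is continuous, $\mathbb F_q$-linear and zero on $A$. The second is the definition of $e^*$.

For $a\in A$ and $j\in\mathbb Z$, the twisted Gauss–Thakur sums and their duals are the entries of the column and row vectors
$$g^{[j]}(\varepsilon;a)=-\sum_{z\in(A/\wp)^\times}\frac{e(az/\wp)^{(j)}}{z(\varepsilon)},\qquad g^{*[j]}(\varepsilon;a)=-\sum_{z\in(A/\wp)^\times}\frac{e^*(az/\wp)^{(j)}}{z(\varepsilon)} .$$

**Theorem** (Bassil–Papanikolas). *Let $a,b\in A$, let $\rho$ be the remainder of $ab$ on division by $\wp$, and put $\beta=\rho/\wp$. For all $i,j\in\mathbb Z$,*
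$$\sum_{\varepsilon}\wp'(\varepsilon)\,g^{*[i]}(\varepsilon;a)\,g^{[j]}(\varepsilon;b)=\begin{cases}\displaystyle{\beta\brace i-j}_\phi^{q^j}&\text{if } i\ge j,\\[12pt] \displaystyle-{\beta\brace j-i}_{\phi^*}^{q^j}&\text{if } i<j.\end{cases}\tag{5}$$

To recover the matrix form in [BP], number rows and columns from $0$. Row $i$ of their matrix $\Gamma^*(\phi^*;a)$ lists the vectors $g^{*[i]}(\varepsilon;a)$ as $\varepsilon$ varies. Column $j$ of $\Gamma(\phi;b)$ lists the vectors $g^{[j]}(\varepsilon;b)$. The matrix $\mathbf Q(\wp')$ is block diagonal with blocks $\wp'(\varepsilon)I_r$. The right side of (5) is the $(i,j)$ entry of $\mathbf P(\beta)$, and they write $\beta=\langle ab/\wp\rangle$. Thus (5) for $i,j\ge0$ is exactly
$$\Gamma^*(\phi^*;a)\cdot\mathbf Q(\wp')\cdot\Gamma(\phi;b)=\mathbf P(\langle ab/\wp\rangle),$$
which is part (a) of [BP, Theorem 1]. Part (b) is the range $0\le i,j<r\ell$, and part (c) is the case $a=b=1$.

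## 3. Proof of the Theorem

### Step 1. Evaluate the sums

By partial fractions,
$$\frac a\wp\equiv\sum_\eta\frac{a(\eta)}{\wp'(\eta)}\cdot\frac1{\theta-\eta}\pmod A .$$
So $x=a/\wp$ has digits $x_m=\sum_\eta a(\eta)\eta^m/\wp'(\eta)$. These lie in $\mathbb F_q$, so twisting fixes them. Since $|\eta|\le1$, equation (4) gives
$$e(a/\wp)^{(j)}=\sum_{m\ge0}x_m\,[t^m]\omega^{(j)}=\sum_\eta\frac{a(\eta)}{\wp'(\eta)}\,\omega^{(j)}(\eta).$$

Replace $a$ by $az$, multiply by $-1/z(\varepsilon)$, and sum over $z\in(A/\wp)^\times$. The characters $z\mapsto z(\eta)$ are distinct, and the group has order $q^d-1$, which is $-1$ in $C$. By orthogonality, only $\eta=\varepsilon$ survives. The same computation applies to $e^*$ and $\zeta$, so
$$g^{[j]}(\varepsilon;a)=\frac{a(\varepsilon)}{\wp'(\varepsilon)}\,\omega^{(j)}(\varepsilon),\qquad g^{*[j]}(\varepsilon;a)=\frac{a(\varepsilon)}{\wp'(\varepsilon)}\,\zeta^{(j)}(\varepsilon).$$
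The left side of (5) therefore equals
$$\sum_\varepsilon c_\varepsilon\,\zeta^{(i)}(\varepsilon)\,\omega^{(j)}(\varepsilon),\qquad\text{where } c_\varepsilon=\frac{\rho(\varepsilon)}{\wp'(\varepsilon)} .\tag{6}$$

### Step 2. Cut an eigenvector in two

Consider the $C$-vector space of all formal two-sided series $y=\sum_{j\in\mathbb Z}\tau^{-j}y_j$ with $y_j\in C$, where scalars act on the right. Let $T$ be left multiplication by $\phi_\theta$. Since $c\,\tau^{-j}=\tau^{-j}c^{(j)}$, we have
$$(Ty)_j=\sum_{l=0}^r b_l^{(j)}\,y_{j+l}.\tag{7}$$
The operator $T$ is $C$-linear. For $f\in A$, the operator $f(T)$ is left multiplication by $\phi_f$, because $\mathbb F_q$ commutes with $\tau$.

Fix $i$, and put
$$L_\varepsilon=\sum_{j\le i}\tau^{-j}\,\zeta^{(i)}(\varepsilon)\,\omega^{(j)}(\varepsilon)\in C((\tau)),\qquad U_\varepsilon=-\sum_{j>i}\tau^{-j}\,\zeta^{(i)}(\varepsilon)\,\omega^{(j)}(\varepsilon)\in C((\tau^{-1})).$$
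The $j$-th twist of (2), evaluated at $\varepsilon$, is $\sum_l b_l^{(j)}\omega^{(j+l)}(\varepsilon)=\varepsilon\,\omega^{(j)}(\varepsilon)$. By (7), it follows that $T-\varepsilon$ kills $L_\varepsilon-U_\varepsilon$. That is,
$$(T-\varepsilon)L_\varepsilon=(T-\varepsilon)U_\varepsilon .$$

By (7), the left side has coefficient $0$ at every $j>i$. By the $i$-th twist of (3), the series $U_\varepsilon$ begins at $j=i+r$, with coefficient $1/b_r^{(i)}$. So, by (7) again, the right side has coefficient $0$ at every $j<i$ and coefficient $1$ at $j=i$. Hence
$$(T-\varepsilon)L_\varepsilon=(T-\varepsilon)U_\varepsilon=\tau^{-i}.\tag{8}$$

### Step 3. Interpolate

Put $L=\sum_\varepsilon L_\varepsilon c_\varepsilon$ and $U=\sum_\varepsilon U_\varepsilon c_\varepsilon$. Since $\deg\rho<d$, Lagrange interpolation gives $\rho(X)=\sum_\varepsilon c_\varepsilon\prod_{\eta\ne\varepsilon}(X-\eta)$. Together with (8), this yields
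$$\phi_\wp L=\wp(T)L=\Big(\sum_\varepsilon c_\varepsilon\prod_{\eta\ne\varepsilon}(T-\eta)\Big)(\tau^{-i})=\rho(T)(\tau^{-i})=\phi_\rho\tau^{-i}.$$
In the same way, $\phi_\wp U=\phi_\rho\tau^{-i}$.

Thus $L$ and $U$ are the expansions of $\phi_\wp^{-1}\phi_\rho\tau^{-i}$ in $C((\tau))$ and $C((\tau^{-1}))$ respectively. By (1),
$$L-U=\sum_{j\le i}{\beta\brace i-j}_\phi\tau^{-j}-\sum_{j>i}{\beta\brace j-i}_{\phi^*}\tau^{-j}.$$
Moving a scalar to the right of $\tau^{-j}$ raises it to the power $q^j$, so $(L-U)_j$ is the right side of (5). By construction, $(L-U)_j$ is also the sum (6), which is the left side of (5). $\blacksquare$

## 4. Remarks

**Sources of the ideas.** The evaluation formulas proved in Step 1 are those of [AP2], [GM] and [BP]. A related description of torsion points through remainders of $\omega$ appears in [HO]. Step 2 is the classical construction of the Green's function of a linear difference equation from a solution with consecutive zeros. The form of the answer, as a difference of two one-sided series, is already present in [F, Theorem 7.18].

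**The power series identity of [BP].** Step 2 works unchanged with coefficients in $\mathbb T$ and with $t$ in place of $\varepsilon$. It gives $(T-t)L_t=(T-t)U_t=\tau^{-i}$. Comparing powers of $t$ shows that $[t^m]L_t$ and $[t^m]U_t$ are the two expansions of $\phi_\theta^{-m-1}\tau^{-i}$. The coefficient at $j=0$ then gives
$$[t^m]\big(\zeta^{(i)}\omega\big)=\begin{cases}\displaystyle{\theta^{-m-1}\brace i}_\phi&\text{if } i\ge0,\\[12pt] \displaystyle-{\theta^{-m-1}\brace -i}_{\phi^*}&\text{if } i<0.\end{cases}$$
This is the formula for $[\Psi^{(i)}\Upsilon]_{11}$ in [BP, §3], on which the original proof rests.

## Appendix. The matrix $\Upsilon$ is invertible

This fact is needed only for the definition of $\zeta$ to make sense. We prove it by exhibiting a solution of (3). The solution is Ferraro's lattice sum [F]. Reduction of such sums to finite sums over torsion points is also used, in rank one, in [HYY].

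For $\lambda=a_1\pi_1+\dots+a_r\pi_r\in\Lambda$, put $v_\lambda=(a_1(t),\dots,a_r(t))$. The sum
$$\xi=-\sum_{0\ne\lambda\in\Lambda}\frac{v_\lambda}{\lambda}$$
converges in $\mathbb T^r$, because $v_\lambda$ has coefficients in $\mathbb F_q$ and $|\lambda|\to\infty$.

Fix $1\le l\le r$ and $m\ge0$, and put $f=\theta^{m+1}$. We have $[t^m](v_\lambda\omega)=\exp(\lambda/f)$. This is immediate for $\lambda=\theta^n\pi_s$, and both sides are $\mathbb F_q$-linear in $\lambda$.

The map $\lambda\mapsto u=\exp(\lambda/f)$ identifies $\Lambda/f\Lambda$ with the set $\phi[f]$ of roots of $\phi_f(X)$. Logarithmic differentiation of the product formula for $\exp$ gives $1/\exp(z)=\sum_{\mu\in\Lambda}1/(z+\mu)$. So the sum of $1/\lambda$ over the class corresponding to $u\ne0$ is $1/(fu)$. Therefore
$$[t^m]\big(\xi\,\omega^{(l)}\big)=-\sum_{\lambda\ne0}\frac{\exp(\lambda/f)^{q^l}}{\lambda}=-\frac1f\sum_{0\ne u\in\phi[f]}u^{q^l-1}.\tag{9}$$

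The polynomial $\phi_f(X)$ has degree $q^{r(m+1)}$ and constant derivative $f$. By partial fractions,
$$\frac{X^{q^l}}{\phi_f(X)}=\delta+\frac1f\sum_{0\ne u\in\phi[f]}\frac{u^{q^l}}{X-u},$$
where $\delta=1/b_r$ if $(l,m)=(r,0)$, and $\delta=0$ otherwise. The left side vanishes at $X=0$, so (9) equals $-\delta$. Hence $\xi$ satisfies (3).

Let $\Xi$ be the matrix with rows $\xi^{(-1)},\dots,\xi^{(-r)}$. The entries of $\Xi\Upsilon$ are $\big(\xi\,\omega^{(i+j)}\big)^{(-i)}$ for $1\le i\le r$ and $0\le j<r$. They vanish when $i+j<r$ and are nonzero constants when $i+j=r$. So $\det\Xi\cdot\det\Upsilon\in C^\times$, and $\Upsilon\in\mathrm{GL}_r(\mathbb T)$. $\blacksquare$

It follows that (3) has only one solution, so $\xi=\zeta$. The Theorem therefore holds whether the dual sums are defined through $\Psi$ or through the lattice sum.
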